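# A short proof of the quantum energy inequality in the sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröb and Cadamuro proved a state-independent lower bound on the energy density of the massless sine-Gordon model with $\beta^2<4\pi$, averaged along a timelike worldline. We give a short, self-contained proof for the same states, regularisation and renormalisation. A Ward identity expresses the interacting stress tensor through the free one and a single scalar function, the expectation value of the interacting potential. The free energy density is non-negative in these states, and the scalar function is bounded uniformly in the state. One integration by parts then gives the inequality. The resulting constant is of second order in the coupling, and the bound also holds on null curves.

## 1. Introduction

**Previous results.** Quantum energy inequalities (QEIs) in two dimensions are known for free fields [Fl, FE], conformal field theories [FH] and the massive Ising model [BCF]. Fliss and Rolph [FR] derive null inequalities in a different setting, from the quantum null energy condition.

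For the sine-Gordon model with a Schwartz coupling function $g$, Fröb and Cadamuro [FC] proved three theorems:

1. The Bogoliubov series for the expected stress tensor converges, and its sum is conserved where $g$ is constant.
2. The series still converges when averaged along a timelike worldline $z$.
3. This average satisfies $E_\omega(f^2)\ge -K(z,f,\beta,g)$, with $K$ independent of the state $\omega$.

The third is their main theorem, and I know of no other proof of it. Their argument uses point splitting, a Fourier lemma of Fewster and Smith, Flanagan's reparametrisation, and an auxiliary massive state. It estimates each type of product of differentiated propagators separately, relying on the companion paper [FC2].

**What is new.** We prove all three theorems without these tools. The idea is visible classically. In light-cone coordinates, with $V=2\cos\beta\phi$, the field equation gives
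$$\partial_v(\partial_u\phi)^2=\tfrac12\, g\,\partial_uV .$$
So $(\partial_u\phi)^2$ equals its incoming free value plus an integral of $\partial_uV$. After averaging, the derivative can be moved off the bounded function $V$.

We prove the quantum version of this identity. Only the series for $\langle V^{\rm int}\rangle$ has to be summed, and the worldline enters only in the last step. The conclusion is also stronger than in [FC]. It is two-sided, its constant is $O(g^2)$, and it covers null curves, a case left open there.

**Credit.** Cauchy's determinant was used for this model in [Fr], and in Lorentzian signature in [BR, FC2]. The partial-fraction identity in Section 4 is a regularised form of the conformal Ward identity [BPZ], whose use in perturbed conformal theories is due to Zamolodchikov [Z]. The imaginary shift in Step 3 of that section is the usual device for boundary values of holomorphic functions. No result of [FC] or [FC2] is assumed.

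## 2. Setting and results

We use the definitions of [FC], in units where their normal-ordering scale is $\mu=1$. A point $x$ has coordinates $u_x=x^0-x^1$ and $v_x=x^0+x^1$, and time $t_x=x^0$. Thus $d^2x=\frac12du\,dv$ and $\eta_{uv}=-\frac12$. We write $u,v,t$ for the coordinates of $z$, and $u_j,v_j,t_j$ for those of $x_j$. Put
$$a=\frac{\beta^2}{4\pi}\in(0,1),\qquad b=\sqrt a,\qquad \delta_\epsilon(y)=\frac{\epsilon}{\pi(y^2+\epsilon^2)},\qquad w=\delta_1 .$$
The coupling $g\in\mathcal S(\mathbb R^2)$ is real, and
$$\|g\|=\sup\frac{|g|+|\partial_ug|+|\partial_vg|}{w(u)^2w(v)^2}.$$

**States.** The state $\omega$ is quasi-free, with two-point function
$$-\frac1{4\pi}\log\big[\Lambda^2(\epsilon+iu_x-iu_y)(\epsilon+iv_x-iv_y)\big]+W(x,y).$$
Here $W$ is real, smooth and symmetric, and solves $\partial_u\partial_vW=0$ in each argument. Together with its first and second derivatives, it grows at most polynomially. It is positive semidefinite on test functions of mean zero. Approximating point masses, we get
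$$\sum_{j,k}c_jc_kW(x_j,x_k)\ge0\qquad\text{for real }c_j\text{ with }\sum_jc_j=0. \tag{1}$$

**Free correlations.** Let $V_\pm={:}e^{\pm i\beta\phi}{:}$, $V=V_++V_-$ and $T={:}(\partial_u\phi)^2{:}$, with Hadamard normal ordering. As in [FC], the limit $\Lambda\to0$ is taken first, in the integrands. Only neutral products survive, that is, those whose signs $\sigma_j$ sum to zero. For these, Wick's rule gives
$$\langle V_{\sigma_1}(x_1)\cdots V_{\sigma_n}(x_n)\rangle=G:=p_\epsilon(\mathbf u)\,p_\epsilon(\mathbf v)\,Q, \tag{2}$$
where
$$p_\epsilon(\mathbf u)=\prod_{j<k}(\epsilon+iu_j-iu_k)^{a\sigma_j\sigma_k},\qquad Q=\exp\Big(-\frac{\beta^2}2\sum_{j,k}\sigma_j\sigma_kW(x_j,x_k)\Big).$$
By (1), $0<Q\le1$. Inserting $T(z)$ after the $l$-th factor in (2) gives
$$\Big[\rho^0_{uu}(z)-\beta^2\Big(Y(u)-\frac1{4\pi}\sum_j\sigma_jr_j\Big)^2\Big]G. \tag{3}$$
Here
$$\rho^0_{uu}(z)=\partial_u\partial_{u'}W(z,z')\big|_{z'=z},\qquad Y(u)=\sum_k\sigma_k\,\partial_uW(z,x_k),\qquad r_j=\frac1{u-u_j-is_j\epsilon},$$
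with $s_j=-1$ for $j\le l$ and $s_j=+1$ for $j>l$. By the wave equation, $Y$ and $\rho^0_{uu}$ do not depend on $v$.

**Interacting fields.** For $\epsilon>0$, time-ordered products are ordinary products arranged by time. In the Bogoliubov formula, the interaction later than $z$ cancels. Hence $A^{\rm int}(z)=U(t)^{-1}A(z)U(t)$, where $U(t)$ is the time-ordered exponential of $i\int_{t_x<t}gV$. The term of order $n$ in $g$ is
$$\langle A^{\rm int}(z)\rangle_{n,\epsilon}=i^n\sum_{l=0}^n(-1)^l\!\int_{\Delta_l}\!\big\langle V(x_1)\cdots V(x_l)A(z)V(x_{l+1})\cdots V(x_n)\big\rangle\prod_jg(x_j)\,d^2x_j, \tag{4}$$
where
$$\Delta_l=\{t_1<\dots<t_l<t,\quad t>t_{l+1}>\dots>t_n\}.$$

Write $\Phi_{n,\epsilon}=\langle V^{\rm int}\rangle_{n,\epsilon}$ and $\Phi_{-1,\epsilon}=0$. At order $n$, the renormalised stress tensor $\hat T_{\mu\nu}$ of [FC] has expectation
$$\rho^{n,\epsilon}_{uu}=\langle T^{\rm int}\rangle_{n,\epsilon}-\frac a4\,g\,\Phi_{n-1,\epsilon},\qquad \rho^{n,\epsilon}_{uv}=-\frac12\Big(1-\frac a2\Big)g\,\Phi_{n-1,\epsilon}. \tag{5}$$
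The $vv$ component is always obtained by exchanging $u$ and $v$. The term $-\frac a4g\Phi$ is the finite renormalisation of [FC], which adds $\frac{i\beta^2}{16\pi}\delta^2(z-x)V_\pm(x)$ to the time-ordered product of $T(z)$ and $V_\pm(x)$.

**Theorem 1 (the stress tensor).** *The limits $\Phi_n=\lim_{\epsilon\to0}\Phi_{n,\epsilon}$ and $\rho^n=\lim_{\epsilon\to0}\rho^{n,\epsilon}$ exist pointwise. The functions $\sup_{0<\epsilon\le1}|\rho^{n,\epsilon}|$ and $\sum_n|\rho^n|$ are polynomially bounded. The sum $\Phi=\sum_n\Phi_n$ is real and $C^1$, with polynomially bounded gradient, and*
$$|\Phi|\le\kappa:=\sum_{n\ge1}\frac{(C_\beta\|g\|)^n}{(n!)^{1-b}}<\infty, \tag{6}$$
*where $C_\beta$ depends only on $\beta$. The sum $\rho=\sum_n\rho^n$ is given by $\rho_{uv}=-\frac12(1-\frac a2)g\Phi$ and*
$$\rho_{uu}(z)=\rho^0_{uu}(z)+\frac12\int_{-\infty}^v\Big[\Big(1-\frac a2\Big)\partial_u(g\Phi)-\Phi\,\partial_ug\Big](u,v')\,dv'. \tag{7}$$

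By dominated convergence, the limits and the sum commute with smearing by Schwartz functions. Differentiating (7) gives $\partial^\mu\rho_{\mu\nu}=\Phi\,\partial_\nu g$. This proves Theorem 1 of [FC].

Now let $z(\tau)$, $\tau\in\mathbb R$, be a smooth causal curve, so that $\dot u,\dot v\ge0$. Let $h$ be a bounded real $C^1$ function. The averaged energy density is defined by the termwise limit
$$E_\omega(h)=\sum_n\lim_{\epsilon\to0}\int h\,\rho^{n,\epsilon}_{\mu\nu}(z(\tau))\,\dot z^\mu\dot z^\nu\,d\tau .$$
Let $E^0_\omega(h)$ be its free term, $n=0$. We require the weight to decay along the curve:
$$\int|h|\,(\dot u+\dot v)^2(1+|z|)^N\,d\tau<\infty\quad\text{for all }N, \tag{A}$$
$$\|h\|_z:=\int\Big(|h|\dot u^2+\Big|\frac{d(h\dot u)}{d\tau}\Big|\Big)w(u)^2\,d\tau+(u\leftrightarrow v)<\infty . \tag{B}$$
Here $|z|$ is the Euclidean norm.

**Theorem 2 (the QEI).** *Under (A), $E_\omega(h)$ exists and is finite. If (B) also holds, then*
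$$|E_\omega(h)-E^0_\omega(h)|\le2\kappa\,\|g\|\,\|h\|_z .$$
*Moreover $E^0_\omega(h)\ge0$ for $h\ge0$. In particular, for $h=f^2$ and every state $\omega$ as above,*
$$E_\omega(f^2)\ge-2\kappa\,\|g\|\,\|f^2\|_z .$$

**This contains Theorems 2 and 3 of [FC].** For compactly supported $h$, conditions (A) and (B) hold on every curve. For Schwartz $h$, [FC] state no condition at infinity. However, the estimates in their Section 3 require
$$\sup_\tau|\dot z|,\qquad \sup_\tau\,(1+u^2)\Big|\frac{d^2(h\dot u)}{du^2}\Big|,\qquad \sup_\tau\,(1+v^2)\Big|\frac{d^2(h\dot v)}{dv^2}\Big|$$
to be finite. The first enters their bounds on the terms containing $W$, and the other two enter their constant $K$.

Finiteness of the first implies (A). Finiteness of the other two makes $h\dot u$ Lipschitz in $u$ and $h\dot v$ Lipschitz in $v$. Then $\|h\|_z\le C\int(1+|y|)w(y)^2dy<\infty$, which is (B). So our hypotheses are weaker than those used in [FC]. Section 6 shows that some condition at infinity is unavoidable.

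## 3. The potential is bounded

Fix neutral signs $\sigma_1,\dots,\sigma_{2m}$, and put $c=1/\cos(\pi b/2)$. Define
$$M(\mathbf u)=\Big(\sum_{P}\ \prod_{\{j,k\}\in P}c\,|u_j-u_k|^{-b}\Big)^{b},$$
where $P$ runs over the $m!$ pairings of positive with negative indices.

Since $b<1$, the integral $\int|x-y|^{-b}w(x)\,dx$ is bounded in $y$. Also $w$ is a probability density. So for each index $k$, uniformly in $u_k$,
$$\int M^{1/b}\prod_{j\ne k}w(u_j)\,du_j\le C^m m!,\qquad \int M\prod_{j\ne k}w(u_j)\,du_j\le (C^m m!)^b. \tag{8}$$
Here $C$ depends only on $\beta$. The second bound follows from the first by Jensen's inequality.

**Lemma 3.** *Let $\epsilon\ge0$. Let $\zeta\in\mathbb C^{2m}$ have distinct real parts $u_j$, and suppose $\operatorname{Im}\zeta_1\le\dots\le\operatorname{Im}\zeta_{2m}$. Then $|p_\epsilon(\zeta)|\le M(\mathbf u)$.*

*Proof.* Cauchy's determinant formula states that
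$$D(\zeta):=\prod_{j<k}|\zeta_j-\zeta_k|^{\sigma_j\sigma_k}=\Big|\det\Big(\frac1{\zeta_j-\zeta_k}\Big)_{\sigma_j=1,\ \sigma_k=-1}\Big| .$$
Expanding the determinant and using $b<1$ gives
$$D(\zeta)^b\le\sum_P\prod_{\{j,k\}\in P}|u_j-u_k|^{-b}.$$
Since $|p_0|=(D^b)^b$, this settles the case $\epsilon=0$.

For $\epsilon>0$, let $\xi_j$ be independent random variables with density $\delta_{\epsilon/2}$. Each difference $X=\xi_j-\xi_k$ has density $\delta_\epsilon$. For $\operatorname{Re}y\ge0$, the residue theorem gives $\mathbb E\,F(y+iX)=F(y+\epsilon)$, both for $F(y)=\log y$ and for $F(y)=y^{-b}$. Taking real parts,
$$\mathbb E\log|y+iX|=\log|y+\epsilon|,\qquad \mathbb E|x+X|^{-b}=c\operatorname{Re}(\epsilon+ix)^{-b}\le c|x|^{-b}\quad(x\in\mathbb R).$$
By Jensen's inequality and the independence of disjoint pairs,
$$|p_\epsilon(\zeta)|^{1/b}=\exp\mathbb E\log D(\zeta+\xi)^b\le\mathbb E\,D(\zeta+\xi)^b\le M(\mathbf u)^{1/b}.\qquad\square$$

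**Lemma 4.** *The functions $\Phi_{n,\epsilon}(z)$ and $\nabla\Phi_{n,\epsilon}(z)$ extend continuously to $(\epsilon,z)\in[0,1]\times\mathbb R^2$. They are real and satisfy*
$$|\Phi_{n,\epsilon}|\le\frac{(C_\beta\|g\|)^n}{(n!)^{1-b}},\qquad|\nabla\Phi_{n,\epsilon}(z)|\le\frac{C^n(1+|z|)^N}{(n!)^{1-b}},$$
*where $C$ and $N$ depend only on $\beta,g,W$. For $\epsilon>0$, the gradient may be computed by differentiating only the integrand in (4).*

*Proof.* By neutrality, $\Phi_{n,\epsilon}=0$ unless $n+1=2m$. Complex conjugation reverses the products in (4) and exchanges $l$ with $n-l$, so $\Phi_{n,\epsilon}$ is real.

Lemma 3 gives $|G|\le M(\mathbf u)M(\mathbf v)$, where $z$ is now one of the $2m$ points. After summing over the at most $2^{n+1}$ choices of signs, this majorant is symmetric in $x_1,\dots,x_n$. So its integral over $\Delta_l$ is at most $1/(l!\,(n-l)!)$ times its integral over all of space. By (8),
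$$|\Phi_{n,\epsilon}|\le\frac{2^n}{n!}\,2^{n+1}\,\|g\|^n\,(C^mm!)^{2b}.$$
Since $(m!)^2\le(n+1)!\le2^nn!$, the first bound follows.

Next substitute $x_j=z+y_j$. The domains and the factors $p_\epsilon$ no longer depend on $z$, so a $z$-derivative falls only on $Q\prod_jg(x_j)$. The derivative of $Q$ is at most
$$C(n+1)^2(1+|z|)^N\prod_j(1+|x_j|)^N,$$
and the last product is absorbed by the Schwartz functions. The same estimate therefore bounds the gradient. Dominated convergence justifies the differentiation and gives the continuity.

Finally, differentiate (4) directly. The domains $\Delta_{l-1}$ and $\Delta_l$ each produce a boundary term at $t_l=t$, with opposite signs. These terms cancel, because at equal times
$$(\epsilon+iu_j-iu_k)(\epsilon+iv_j-iv_k)=\epsilon^2+(u_j-u_k)^2$$
is symmetric in $j$ and $k$. $\square$

Summing over $n$ proves all the assertions about $\Phi$ in Theorem 1.

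## 4. The Ward identity

To finish the proof of Theorem 1, fix $n\ge1$ and consider $\langle T^{\rm int}(z)\rangle_{n,\epsilon}$. Constants in this section may depend on $n$ and on the state, but not on $\epsilon$ or $z$.

**Step 1: partial fractions.** Put
$$q_{jk}=\frac1{u_j-u_k-i\epsilon}\quad(j<k),\qquad Y_j=\frac{Y(u)-Y(u_j)}{u-u_j}.$$
The definitions give three identities:
$$\sum_jr_j\,\partial_{u_j}\log G=a\sum_{j<k}\sigma_j\sigma_k\,q_{jk}(r_j-r_k)-\beta^2\sum_j\sigma_jr_jY(u_j),$$
$$r_jr_k=q_{jk}(r_j-r_k)-is_js_k\,\epsilon\,r_jr_kq_{jk},$$
$$r_j\big(Y(u)-Y(u_j)\big)=Y_j\,(1+is_j\epsilon r_j).$$
Expanding the square in (3) and using them, we find that (3) equals $F_l+R_l$, where
$$F_l=-\frac1{2\pi}\sum_j\Big(r_j\,\partial_{u_j}+\frac a2r_j^2\Big)G+\Big[\rho^0_{uu}-\beta^2Y(u)^2+2a\sum_j\sigma_jY_j\Big]G,$$
$$R_l=2ia\sum_js_j\sigma_j\,Y_j\,\epsilon r_j\,G+\frac{ia}{2\pi}\sum_{j<k}s_js_k\sigma_j\sigma_k\;\epsilon\,r_jr_kq_{jk}\,G .$$
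Neither $G$ nor the square bracket depends on $l$.

**Step 2: the main term telescopes.** For $1\le k\le n$, let
$$\Gamma_k=\{t_1<\dots<t_k<t,\quad t_k>t_{k+1}>\dots>t_n\},$$
and let $\Gamma_0=\Gamma_{n+1}=\emptyset$. On $\Delta_l$ the latest vertex is $x_l$ or $x_{l+1}$, so $\Delta_l=\Gamma_l\sqcup\Gamma_{l+1}$ up to a null set. Therefore
$$\sum_{l=0}^n(-1)^l\int_{\Delta_l}F_l=\sum_{k=1}^n(-1)^{k-1}\int_{\Gamma_k}(F_{k-1}-F_k).$$

The expressions $F_{k-1}$ and $F_k$ differ only in the sign $s_k$. The two values of $r_k$ differ by $2\pi i\,\delta_\epsilon(u-u_k)$, and $r_k^2=\partial_{u_k}r_k$. Hence
$$F_{k-1}-F_k=-i\Big[\delta_\epsilon(u-u_k)\,\partial_{u_k}G+\frac a2\,G\,\partial_{u_k}\delta_\epsilon(u-u_k)\Big].$$

Fix $x_k=(u',v')$. Integrate over the other points, and sum over $k$ and the signs. This reproduces (4) for $A=V$ at order $n-1$. By the last statement of Lemma 4, the $F_l$ therefore contribute
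$$\frac12\iint_{u'+v'<2t}g\,\Big[\delta_\epsilon(u-u')\,\partial_{u'}\Psi+\frac a2\,\Psi\,\partial_{u'}\delta_\epsilon(u-u')\Big]du'\,dv',\qquad\Psi=\Phi_{n-1,\epsilon},$$
to $\langle T^{\rm int}(z)\rangle_{n,\epsilon}$. Integrating the second term by parts in $u'$ turns this into
$$\frac12\int du'\,\delta_\epsilon(u-u')\Big\{\int_{-\infty}^{2t-u'}\Big[g\,\partial_{u'}\Psi-\frac a2\partial_{u'}(g\Psi)\Big]dv'+\frac a2(g\Psi)(u',2t-u')\Big\}.$$
By Lemma 4, the expression in braces is uniformly bounded and jointly continuous in $(\epsilon,u')$. So this contribution is uniformly bounded, and as $\epsilon\to0$ it tends to
$$\frac12\int_{-\infty}^v\Big[g\,\partial_u\Phi_{n-1}-\frac a2\,\partial_u(g\Phi_{n-1})\Big](u,v')\,dv'+\frac a4(g\Phi_{n-1})(z). \tag{9}$$
The last term is exactly the one subtracted in (5).

**Step 3: the remainder vanishes.** We show that the contribution of $R_l$ to (4) is polynomially bounded in $z$, uniformly in $\epsilon$, and tends to zero.

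In the first sum of $R_l$, we have $|\epsilon r_j|\le1$, and $\epsilon r_j\to0$ almost everywhere. By the mean value theorem, $Y_j$ is polynomially bounded in all variables. Dominated convergence applies, by Lemma 3 and (8).

Up to a constant, each term of the second sum contributes
$$I=\int\chi\,H\,d\mathbf u\,d\mathbf v,\qquad H=\epsilon\,r_jr_kq_{jk}\,p_\epsilon(\mathbf u),\qquad\chi=1_{\Delta_l}\,p_\epsilon(\mathbf v)\,Q\prod_\nu g(x_\nu).$$
Let $J$ be whichever of the blocks $\{1,\dots,l\}$ and $\{l+1,\dots,n\}$ contains $k$. For $\lambda\ge0$, let $H_\lambda$ be $H$ with $u_\nu$ replaced by $u_\nu+is_k\lambda$ for all $\nu\in J$.

The imaginary parts of the shifted variables are non-decreasing, so Lemma 3 applies. The shift replaces $\epsilon$ by $\epsilon+\lambda$ in $r_k$ and in exactly one of $r_j$ and $q_{jk}$. Thus
$$|H_\lambda|\le\frac{M(\mathbf u)}{|u-u_k+i\lambda|\;|d+i\lambda|}\cdot\frac{\epsilon}{|d'+i\epsilon|},\qquad\{d,d'\}=\{u_j-u,\ u_j-u_k\}. \tag{10}$$
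In particular, $\int\chi H_\lambda\to0$ as $\lambda\to\infty$. By holomorphy, $\partial_\lambda H_\lambda=is_k\,\partial_JH_\lambda$, where $\partial_J=\sum_{\nu\in J}\partial_{u_\nu}$. Integrating in $\lambda$ and then by parts gives
$$|I|\le\int_0^\infty d\lambda\int|H_\lambda|\,|\partial_J\chi| .$$

Translating the whole block $J$ preserves every inequality defining $\Delta_l$ except $t_*<t$, where $x_*$ is the latest vertex of the block. Hence, as measures,
$$|\partial_J\chi|\le C\big(1+\delta(u_*+v_*-2t)\big)M(\mathbf v)\prod_\nu w(u_\nu)w(v_\nu).$$
Integrate over $\mathbf v$, with $v_*$ last. By (8), the result is at most $C\prod_\nu w(u_\nu)$.

Put $\gamma=(1-b)/2$. For real $x,y$, Hölder's inequality gives
$$\int_0^\infty\frac{d\lambda}{|x+i\lambda|\,|y+i\lambda|}\le C|x|^{\gamma-1}|y|^{-\gamma}.$$
With (10), we obtain
$$|I|\le C\int\frac{\epsilon}{|d'+i\epsilon|}\;|u-u_k|^{\gamma-1}\,|d|^{-\gamma}M(\mathbf u)\prod_\nu w(u_\nu)\,du_\nu .$$

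The first factor is at most $1$ and tends to $0$ almost everywhere. The rest has a finite integral, bounded uniformly in $u$. To see this, first integrate $|d|^{-\gamma}M$ over all variables except $u_k$. Hölder's inequality with exponents $1/(1-b)$ and $1/b$, together with (8), bounds the result by a constant. The remaining integral $\int|u-u_k|^{\gamma-1}w(u_k)\,du_k$ is bounded in $u$. So $I$ is uniformly bounded and tends to $0$.

**Conclusion.** By (5) and Steps 2 and 3, $\rho^{n,\epsilon}_{uu}$ is polynomially bounded uniformly in $\epsilon$, and converges to the integral in (9). By Lemma 4, these integrals are absolutely and uniformly summable over $n$. Since $g\,\partial_u\Phi=\partial_u(g\Phi)-\Phi\,\partial_ug$, their sum gives (7). This proves Theorem 1. $\square$

## 5. Proof of the QEI

By (A), Theorem 1 and dominated convergence,
$$E_\omega(h)=\int h\,\big(\dot u^2\rho_{uu}+\dot v^2\rho_{vv}+2\dot u\dot v\,\rho_{uv}\big)\,d\tau, \tag{11}$$
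and the integral is finite.

The free term is non-negative for $h\ge0$. Indeed $\rho^0_{uv}=0$, and with $z_y=(u+y,v)$, inequality (1) gives
$$\rho^0_{uu}(z)=\lim_{y\to0}\frac{W(z_y,z_y)-2W(z_y,z)+W(z,z)}{y^2}\ge0 .$$
The same holds for $\rho^0_{vv}$.

For the interaction terms, put
$$B=\int_{-\infty}^vg\,\Phi\,dv',\qquad\tilde B=\int_{-\infty}^v\Phi\,\partial_ug\,dv' .$$
By (6), both are bounded in absolute value by $\kappa\|g\|\,w(u)^2$. Formula (7) reads
$$\rho_{uu}-\rho_{uu}^0=\tfrac12\big(1-\tfrac a2\big)\partial_uB-\tfrac12\tilde B .$$

Along the curve, $\dot u\,\partial_uB=\frac{dB}{d\tau}-\dot v\,g\Phi$. Insert this in (11) and integrate by parts. There is no boundary term, because $h\dot uB$ and its $\tau$-derivative are integrable, by the boundedness of $h$ and (B). We obtain
$$\begin{aligned}E_\omega(h)-E^0_\omega(h)={}&-\frac12\int\Big[\Big(1-\frac a2\Big)\frac{d(h\dot u)}{d\tau}\,B+h\dot u^2\tilde B+(u\leftrightarrow v)\Big]d\tau\\&-(2-a)\int h\,\dot u\dot v\,g\Phi\,d\tau .\end{aligned}$$

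In absolute value, the first line is at most $\frac12\kappa\|g\|\,\|h\|_z$. The second is at most $\kappa\|g\|\,\|h\|_z$, because
$$2\dot u\dot v\,|g|\le\|g\|\big(\dot u^2w(u)^2+\dot v^2w(v)^2\big).$$
This proves Theorem 2. $\square$

## 6. Remarks on the hypotheses

These remarks are not needed for the proofs above.

**The states.** The bound of [FC] contains a free-field constant, which is absent here. It is not needed because their hypothesis (1) makes the free energy density pointwise non-negative. Like [FC], we make no claim for Hadamard states that violate (1).

**Accelerated observers.** Condition (A) was used only to obtain (11) and its finiteness. If (11) is taken as the definition, with the value $+\infty$ allowed, the lower bound needs only (B).

In proper time, $\dot u=e^{-\theta}$ and $\dot v=e^{\theta}$, where $\dot\theta$ is the proper acceleration. Then $d(h\dot u)/du=\dot h-h\dot\theta$, and similarly for $v$. So (B) holds for every Schwartz $h$ whenever $\dot\theta$ is polynomially bounded. This includes uniform acceleration.

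**Some condition at infinity is necessary.** Take $W=0$ and $g=\lambda\,g_1(u)g_2(v)$ with $g_1,g_2\in C_c^\infty$. Put $\mathcal Ig_i(y)=\int_0^\infty s^{-a}g_i(y-s)\,ds$. Formula (4) gives
$$\Phi_1=2\lambda\sin(\pi a)\,\mathcal Ig_1(u)\,\mathcal Ig_2(v).$$
Choose $g_2\ge0$ non-zero, and $g_1$ with $g_1(0)=0$, $g_1'(0)>0$ and $\mathcal Ig_1(0)>0$.

For $v$ above the support of $g_2$, we have $\rho_{vv}=\rho_{uv}=0$, and $\rho_{uu}$ is a continuous function of $u$ alone. By (7), for small $\lambda\neq0$,
$$\rho_{uu}\big|_{u=0}=-\frac a2\lambda^2\sin(\pi a)\,g_1'(0)\,\mathcal Ig_1(0)\int g_2\,\mathcal Ig_2\,dv+O(\lambda^3)<0 .$$

Now choose a smooth $\dot u>0$ with thin, tall spikes, so that $\int_0^\infty\dot u\,d\tau<\infty$ but $\int_0^\infty e^{-2\tau}\dot u^2\,d\tau=\infty$. Set $u(\infty)=0$ and $\dot v=1/\dot u$. This is a timelike curve in proper time, and $v\to\infty$ along it.

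Let $f\in\mathcal S(\mathbb R)$ vanish for $\tau\le\tau_0$ and equal $e^{-\tau}$ for $\tau\ge\tau_0+1$, with $\tau_0$ large. Then the integral (11) with $h=f^2$ equals $-\infty$. So a restriction linking $f$ and $z$ at infinity, implicit in [FC] and explicit here, cannot be omitted.
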